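\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\def\Id{\mathrm{Id}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\tO{\widetilde{\Omega}}
\def\cS{\mathcal{S}}
\def\cU{\mathcal{U}}

\subjclass[2010]{Primary 34D09; Secondary 37H15}

\begin{document}

\title[Tempered dichotomies and the shift on orbits]
{Tempered exponential dichotomies from admissibility via the shift on orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dragi\v cevi\'c, Zhang and Zhou proved that a measurable linear cocycle has a tempered exponential dichotomy exactly when three pairs of weighted sequence classes are admissible. We give a short proof of their theorem in its full generality. Admissibility identifies the phase space with a product of two spaces of orbits. In these coordinates the cocycle is a shift, so the splitting, its invariance, invertibility on the unstable part and the formula for the Green function are obtained together. The same observation gives their one-pair criterion without the multiplicative ergodic theorem, and without its compactness and ergodicity hypotheses.
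\end{abstract}

\maketitle

\section{Introduction}

Let $A(n)$ be bounded linear operators on a Banach space $X$, not necessarily invertible, and consider the difference equation
\begin{equation}\label{intro}
x(n+1)=A(n)x(n)+f(n+1),\qquad n\in\Z .
\end{equation}
A pair of sequence classes is \emph{properly admissible} if every input $f$ in the first class produces exactly one output $x$ in the second. One wants to know which pairs detect an exponential dichotomy of the homogeneous equation.

Perron \cite{Per} began this subject for differential equations, and Massera and Sch\"affer \cite{MS} gave it a general form. Noninvertible difference equations were treated by Coffman and Sch\"affer \cite{CS} on $\Z_+$ and by Henry \cite{Hen} on $\Z$, where the pair $(\ell^\infty,\ell^\infty)$ detects uniform dichotomies. For nonuniform dichotomies one can build the classes from Lyapunov norms, as Barreira, Dragi\v cevi\'c and Valls did in \cite{BDV1}. Such norms are usually constructed from the dichotomy itself. The criteria of \cite{ZZ,DZZ2,WX} avoid them by using several weighted pairs.

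For random systems the corresponding notion is the tempered exponential dichotomy. It was characterized with Lyapunov norms in \cite{BDV2}, and without them, for compact cocycles covered by the multiplicative ergodic theorem (MET), in \cite{AD}. Dragi\v cevi\'c, Zhang and Zhou \cite{DZZ1} then characterized it for all measurable cocycles by three pairs, and showed that one pair suffices under the hypotheses of MET. Backes and Dragi\v cevi\'c \cite{BD} adapted their method to general growth rates; see \cite{CD,DSV,DZZ3} for later work on random systems.

The main result of \cite{DZZ1} is that the three pairs force a dichotomy. Its proof consists of eight lemmas. As in \cite{BDV1}, the stable and unstable spaces are defined as sets of initial values. Separate arguments then show that they span $X$, meet trivially and are invariant, and that the cocycle is injective and surjective between the unstable spaces.

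In this paper we use the orbits themselves in place of their initial values, and let the unstable orbits run over all of $\Z$. Unique solvability for inputs supported at one point then says precisely that $X$ is the product of the two orbit spaces. The cocycle acts on this product by the shift, and a shift of two-sided sequences is invertible. This one observation replaces all the arguments just listed.

Section~\ref{P} contains the definitions. Section~\ref{T1} gives, for completeness, the usual proof that a dichotomy implies admissibility. Section~\ref{T2} is the new proof of the main theorem; it uses nothing but the definitions. The remaining sections are supplements. In Section~\ref{T3} we prove a stronger form of the one-pair criterion, with a weighted estimate in place of MET and the induced system of \cite{DZZ1}. In Section~\ref{T4} we recover the roughness theorem of that paper.

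\section{Preliminaries}\label{P}

The definitions are those of \cite{DZZ1}, in slightly shorter notation.

\subsection{Tempered exponential dichotomy}

Let $(X,|\cdot|)$ be a separable Banach space and $\theta$ an invertible measure-preserving transformation of a measure space $(\Omega,\mathcal F,\mathbb P)$. Both $\Z_+$ and $\Z_-$ contain $0$. The word \emph{invariant} refers to $\theta$, and $\tO$ always denotes an invariant measurable set of full measure. A random variable $K>0$ is \emph{tempered} if
\begin{equation}\label{temp}
\lim_{n\to\pm\infty}n^{-1}\ln K(\theta^n\omega)=0
\end{equation}
for almost every $\omega$.

Let $A\colon\Omega\to\mathcal L(X)$ be strongly measurable, meaning that $\omega\mapsto A(\omega)v$ is measurable for each $v\in X$. It generates the \emph{measurable linear cocycle}
\[
\Phi(0,\omega)=\Id,\qquad \Phi(n,\omega)=A(\theta^{n-1}\omega)\cdots A(\omega)\quad(n\ge1).
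\]
Since $X$ is separable, a strongly measurable family of operators has measurable norm and takes measurable vectors to measurable vectors.

The cocycle has a \emph{tempered exponential dichotomy} on $\tO$ if there are bounded projections $\Pi^s(\omega)$ and $\Pi^u(\omega)=\Id-\Pi^s(\omega)$, $\omega\in\tO$, with the following properties.
\begin{itemize}
\item[(i)] $\Pi^s(\theta^m\omega)\Phi(m,\omega)=\Phi(m,\omega)\Pi^s(\omega)$ for $m\ge0$.
\item[(ii)] For $m\ge0$, $\Phi(m,\omega)$ maps $\Pi^u(\omega)X$ bijectively onto $\Pi^u(\theta^m\omega)X$. The inverse is written $\Phi(-m,\theta^m\omega)$.
\item[(iii)] $\Pi^s(\omega)$ and $\Phi(n,\omega)\Pi^u(\omega)$, $n\le0$, are strongly measurable in $\omega$.
\item[(iv)] For an invariant random variable $\alpha>0$ (the \emph{exponent}) and a tempered random variable $K$ (the \emph{bound}),
\begin{align*}
\|\Phi(n,\omega)\Pi^s(\omega)\|&\le K(\omega)e^{-\alpha(\omega)n}\quad(n\ge0),\\
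\|\Phi(n,\omega)\Pi^u(\omega)\|&\le K(\omega)e^{\alpha(\omega)n}\quad\ \ (n\le0).
\end{align*}
\end{itemize}
By (iv), the bijections in (ii) are isomorphisms of Banach spaces. The \emph{Green function} of the dichotomy is
\begin{equation}\label{green}
G(n,\omega)=
\begin{cases}
\Phi(n,\omega)\Pi^s(\omega),&n\ge0,\\
-\Phi(n,\omega)\Pi^u(\omega),&n<0.
\end{cases}
\end{equation}
We often omit the argument $\omega$ of an invariant random variable.

\subsection{Classes of weighted sequences}

Given random variables $K>0$ and $\beta$, and a point $\omega$, let $\ell^\infty_{1/K,\beta}(\omega)$ and $\ell^\infty_{|1/K,\beta|}(\omega)$ be the Banach spaces of sequences $f\colon\Z\to X$ defined by the norms
\begin{align*}
\|f\|_{1/K,\beta}&=\sup_{n\in\Z}K(\theta^n\omega)e^{-\beta(\omega)n}|f(n)|,\\
\|f\|_{|1/K,\beta|}&=\sup_{n\in\Z}K(\theta^n\omega)e^{-\beta(\omega)|n|}|f(n)|.
\end{align*}
When $K\equiv1$ we write $1$ for $1/K$. Thus $\ell^\infty_{1,0}$ is the space of bounded sequences, whose norm we also write as $\|\cdot\|_\infty$. For $v\in X$, the \emph{impulse} $\delta v$ is the sequence equal to $v$ at $n=0$ and to $0$ elsewhere. Both of its norms above equal $K(\omega)|v|$.

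\subsection{Measurable admissibility}

Over the point $\omega$, equation \eqref{intro} becomes $L_\omega x=f$, where
\[
(L_\omega x)(n)=x(n)-A(\theta^{n-1}\omega)x(n-1),\qquad n\in\Z.
\]
The pair $(\ell^\infty_{1/K,\beta},\ell^\infty_{1,\beta})$ is \emph{properly admissible} on $\tO$ if, for all $\omega\in\tO$ and $f\in\ell^\infty_{1/K,\beta}(\omega)$, this equation has exactly one solution $x\in\ell^\infty_{1,\beta}(\omega)$. It is \emph{measurably properly admissible} if, in addition, inputs whose terms are measurable in $\omega$ give outputs whose terms are measurable in $\omega$. We call a random variable $\gamma>0$ a \emph{gain} of the pair if
\[
\|x\|_{1,\beta}\le\gamma(\omega)\|f\|_{1/K,\beta}
\]
for all such $\omega$ and $f$. The same terms apply to $(\ell^\infty_{|1/K,\beta|},\ell^\infty_{|1,\beta|})$.

\section{From tempered dichotomy to measurable admissibility}\label{T1}

This direction is the classical Green function argument. As in \cite{DZZ1}, when a dichotomy is given we first discard an invariant null set so that its bound satisfies \eqref{temp} everywhere on $\tO$.

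\begin{theorem}[{\cite[Theorem 1]{DZZ1}}]\label{thm1}
Let $\Phi$ have a tempered exponential dichotomy on $\tO$ with exponent $\alpha$ and bound $K$, and let $\beta$ be an invariant random variable with $|\beta|<\alpha$. Then $(\ell^\infty_{1/K,\beta},\ell^\infty_{1,\beta})$ and $(\ell^\infty_{|1/K,\beta|},\ell^\infty_{|1,\beta|})$ are measurably properly admissible on $\tO$, with the invariant gain
\begin{equation}\label{gain}
\gamma=\sum_{j\in\Z}e^{-(\alpha-|\beta|)|j|}.
\end{equation}
\end{theorem}

\begin{proof}
Let $w(n)$ be $e^{\beta n}$ or $e^{\beta|n|}$, according to the pair. In both cases $w(k)\le e^{|\beta||n-k|}w(n)$. For an input $f$, put
\[
x(n)=\sum_{k\in\Z}G(n-k,\theta^k\omega)f(k).
\]
By (iv), the $k$th term has norm at most $e^{-(\alpha-|\beta|)|n-k|}w(n)\|f\|$. So the series converges and $|x(n)|\le\gamma w(n)\|f\|$. By \eqref{green}, $L_\omega$ takes the $k$th term to the sequence equal to $f(k)$ at $k$ and to $0$ elsewhere. Hence $L_\omega x=f$. If $f$ is measurable in $\omega$, then so are the partial sums and their limit.

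If $x$ is in the output class and $L_\omega x=0$, then (i) and (ii) give
\[
x(n)=G(m,\theta^{n-m}\omega)x(n-m)-G(-m,\theta^{n+m}\omega)x(n+m),\qquad m\ge1.
\]
For fixed $n$ the two terms are $O\big(K(\theta^{n\mp m}\omega)e^{-(\alpha-|\beta|)m}\big)$, so they tend to $0$ by \eqref{temp}. This proves uniqueness.
\end{proof}

\section{Converse with three pairs}\label{T2}

Here is the main theorem.

\begin{theorem}[{\cite[Theorem 2]{DZZ1}}]\label{thm2}
Let $\Phi$ be a measurable linear cocycle. Suppose that there are an invariant random variable $\beta>0$ and a tempered random variable $K$ such that, on some $\tO$,
\begin{itemize}
\item[(S1)] for $\lambda=\pm\beta$, the pair $(\ell^\infty_{1/K,\lambda},\ell^\infty_{1,\lambda})$ is measurably properly admissible with an invariant gain $\gamma_\lambda$;
\item[(S2)] the pair $(\ell^\infty_{|1/K,\beta|},\ell^\infty_{|1,\beta|})$ is properly admissible.
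\end{itemize}
Then $\Phi$ has a tempered exponential dichotomy on $\tO$. One may take the exponent $\beta$ and the bound $1+\gamma K$, where $\gamma=\max\{\gamma_\beta,\gamma_{-\beta}\}$.
\end{theorem}

The whole structure of the dichotomy comes from the following lemma of linear algebra.

\begin{lemma}\label{shift}
Suppose that for all $\omega\in\tO$ and $v\in X$ the equation $L_\omega x=\delta v$ has exactly one bounded solution $x$. Define linear maps by $G(n,\omega)v=x(n)$. Then $\Pi^s(\omega):=G(0,\omega)$ is idempotent, and {\rm(i)}, {\rm(ii)} and \eqref{green} hold.
\end{lemma}

\begin{proof}
Call a solution of $x(n+1)=A(\theta^n\omega)x(n)$ an \emph{orbit} over $\omega$, and consider the vector spaces
\begin{align*}
\cS(\omega)&=\{\text{orbits $y\colon\Z_+\to X$ over $\omega$ that are bounded}\},\\
\cU(\omega)&=\{\text{orbits $z\colon\Z\to X$ over $\omega$ that are bounded on $\Z_-$}\}.
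\end{align*}
A pair $(y,z)\in\cS(\omega)\times\cU(\omega)$ gives a bounded sequence
\begin{equation}\label{glue}
x(n)=\begin{cases}y(n),&n\ge0,\\-z(n),&n<0,\end{cases}
\qquad\text{with}\quad L_\omega x=\delta\big(y(0)+z(0)\big).
\end{equation}
Every bounded $x$ for which $L_\omega x$ is an impulse comes from exactly one pair: $x$ prescribes $y$ and the negative part of $z$, and an orbit has a unique forward continuation. The hypothesis therefore says that
\[
J_\omega\colon\cS(\omega)\times\cU(\omega)\to X,\qquad J_\omega(y,z)=y(0)+z(0),
\]
is a linear bijection. In these coordinates $\Pi^s(\omega)$ is the projection onto the first factor, because $x(0)=y(0)$. The cocycle is the shift $(\sigma^my)(n)=y(n+m)$ in each factor:
\[
\Phi(m,\omega)J_\omega(y,z)=y(m)+z(m)=J_{\theta^m\omega}(\sigma^my,\sigma^mz),\qquad m\ge0.
\]
This gives (i). It also gives (ii), since $\sigma^m\colon\cU(\omega)\to\cU(\theta^m\omega)$ has the inverse $\sigma^{-m}$. So for $v=J_\omega(y,z)$ we have $\Phi(n,\omega)\Pi^s(\omega)v=y(n)$ when $n\ge0$ and $\Phi(n,\omega)\Pi^u(\omega)v=z(n)$ when $n\le0$. Now \eqref{glue} is \eqref{green}.
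\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Fix $\omega\in\tO$ and $v\in X$. By (S1), the equation $L_\omega x=\delta v$ has solutions $x_+$ and $x_-$ with
\[
|x_\pm(n)|\le\gamma K(\omega)e^{\pm\beta n}|v|,\qquad n\in\Z.
\]
By (S2) it has only one solution in $\ell^\infty_{|1,\beta|}(\omega)$, a space that contains $x_+$, $x_-$ and all bounded sequences. So $x_+=x_-$ obeys both estimates and is the unique bounded solution. Lemma~\ref{shift} now gives (i), (ii) and \eqref{green}, with
\[
\|G(n,\omega)\|\le\gamma K(\omega)e^{-\beta|n|},\qquad n\in\Z.
\]
In particular the projections are bounded, and $\|\Pi^u(\omega)\|\le1+\gamma K(\omega)$. Thus (iv) holds with the exponent $\beta$ and the bound $1+\gamma K$, which is tempered because $K$ is tempered and $\gamma$ is invariant. Finally, the input $\delta v$ does not depend on $\omega$, so its output $G(n,\omega)v$ is measurable by (S1). This gives (iii).
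\end{proof}

\begin{remark}
Testing with impulses is classical; see \cite{Hen,BDV1}. The use of the third pair to identify $x_+$ with $x_-$ is taken from \cite{DZZ1}. The change is Lemma~\ref{shift}, where the bijection $J_\omega$ does the work of Lemmas 4.4--4.7 of that paper. It is an instance of the familiar inverse limit device, which replaces a noninvertible map by the shift on its two-sided orbits. We also need no closed operator and no Green function with two time variables.
\end{remark}

\section{Converse with one pair}\label{T3}

In this section $\mathbb P$ is a probability measure. It need not be ergodic.

\begin{theorem}\label{thm3}
Let $\zeta$ and $\eta$ be positive random variables such that the pair $(\ell^\infty_{1/\zeta,0},\ell^\infty_{1,0})$ is measurably properly admissible on $\tO$ with gain $\eta$. Assume that either
\begin{itemize}
\item[(a)] $\ln^+\|A(\cdot)\|$ is integrable, or
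\item[(b)] $\zeta$ is tempered.
\end{itemize}
Then $\Phi$ has a tempered exponential dichotomy.
\end{theorem}

Case (a) contains \cite[Theorem 3]{DZZ1}, where it is also assumed that $\Phi$ is quasi-compact, $\mathbb P$ is ergodic and $\Omega$ is a compact metric space. Case (b) and Theorem~\ref{thm1} with $\beta=0$ show that, over a probability space, one pair characterizes tempered dichotomies for all measurable cocycles.

We obtain decay by multiplying the solution by a slowly growing weight, in the manner of Combes and Thomas \cite{CT}. In \cite{BDV1} this was done with a constant rate, treating the weight as a diagonal perturbation of the difference operator. We use the same perturbation, but let the rate vary along the orbit of $\omega$.

\begin{proof}
The shift $\sigma^k$ carries the equation over $\omega$ to the equation over $\theta^k\omega$ and preserves the input and output norms. We may therefore replace $\eta$ by $1+\inf_{k\in\Z}\eta\circ\theta^k$ and assume that it is invariant. Lemma~\ref{shift} applies and gives (i), (ii) and \eqref{green}, while (iii) follows from measurable admissibility as before. It remains to prove (iv).

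\emph{Step 1: a weighted estimate.} Put $r=\ln\big(1+1/(1+2\eta\zeta)\big)\in(0,1)$ and
\[
s(n,\omega)=\sum_{j=0}^{n}r(\theta^j\omega)\quad(n\ge0),\qquad
s(n,\omega)=\sum_{j=n+1}^{-1}r(\theta^j\omega)\quad(n<0).
\]
Fix $\omega\in\tO$, $v\in X$ and $N>0$. Let $x=G(\cdot,\omega)v$ and $w(n)=\exp\min\{s(n,\omega),N\}$. The sequence $wx$ is bounded. Since $w(-1)=1$,
\[
L_\omega(wx)(n)=(\delta v)(n)+\Big(1-\frac{w(n-1)}{w(n)}\Big)w(n)x(n).
\]
Moreover $|s(n,\omega)-s(n-1,\omega)|=r(\theta^n\omega)$, so
\[
\Big|1-\frac{w(n-1)}{w(n)}\Big|\le e^{r(\theta^n\omega)}-1\le\frac1{2\eta\,\zeta(\theta^n\omega)}.
\]
Hence $L_\omega(wx)$ is in the input class, and the gain gives
$\|wx\|_\infty\le\eta\zeta(\omega)|v|+\frac12\|wx\|_\infty$. Absorbing the last term and letting $N\to\infty$, we get
\begin{equation}\label{decay}
\|G(n,\omega)\|\le2\eta\zeta(\omega)e^{-s(n,\omega)},\qquad n\in\Z.
\end{equation}

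\emph{Step 2: the exponent.} Let $\alpha(\omega)=\frac12\liminf_{|n|\to\infty}s(n,\omega)/|n|$, so that $\alpha<1$. This random variable is invariant because
\begin{equation}\label{sshift}
|s(n,\omega)-s(n-1,\theta\omega)|=r(\omega)<1,\qquad n\in\Z.
\end{equation}
As $r>0$, Birkhoff's theorem (Lemma A1) for $\theta$ and $\theta^{-1}$ shows that $\alpha>0$ almost everywhere. Discard the invariant null set $\{\alpha=0\}$ and define the random variables
\[
C(\omega)=\sup_{n\in\Z}e^{\alpha|n|-s(n,\omega)},\qquad
M(\omega)=1+\sup_{n\in\Z}e^{\alpha|n|}\|G(n,\omega)\|.
\]
Then $1\le C<\infty$, and $1\le M\le1+2\eta\zeta C$ by \eqref{decay}. The inequalities in (iv) hold with $\alpha$ and $M$.

\emph{Step 3: $M$ is tempered.} By (i), (ii) and \eqref{green}, the operator
\[
G(n,\omega)-G(n-1,\theta\omega)A(\omega)
\]
equals $\Id$ for $n=0$ and vanishes otherwise. Hence
$M(\omega)\le(2+e\|A(\omega)\|)M(\theta\omega)$. In case (a), Lemma A2 applied to $\ln M$ finishes the proof. In case (b), note that \eqref{sshift} gives $C(\omega)\le e^2C(\theta\omega)$. So $C$ is tempered by Lemma A2, and then $M$ is tempered because $1\le M\le1+2\eta\zeta C$.
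\end{proof}

\section{Application}\label{T4}

Following \cite{DZZ1}, we deduce roughness from Theorem~\ref{thm2} by a contraction argument; see also \cite{ZLZ}. The explicit bound in that theorem gives uniformity in the parameter directly.

\begin{cor}[{\cite[Corollary 1]{DZZ1}}]
Let $\Phi$ have a tempered exponential dichotomy on $\tO$ with exponent $\alpha$ and bound $K$. Let $B_\xi$ be strongly measurable generators, indexed by a normed space, such that on $\tO$
\[
\|B_\xi(\omega)-A(\omega)\|\le\frac{\rho}{K(\theta\omega)},\qquad
\|B_{\xi_1}(\omega)-B_{\xi_2}(\omega)\|\le\frac{\upsilon|\xi_1-\xi_2|^\tau}{K(\theta\omega)}.
\]
Here $\tau\in(0,1]$, and $\rho,\upsilon$ are positive invariant random variables with $\rho<(1-e^{-\alpha})/(1+e^{-\alpha})$. Then the cocycles generated by the $B_\xi$ have tempered exponential dichotomies on $\tO$ with a common exponent and bound, and their projections $\Pi^s_\xi(\omega)$ are $\tau$-H\"older in $\xi$.
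\end{cor}

\begin{proof}
As $\beta\to0$, the gain \eqref{gain} tends to $(1+e^{-\alpha})/(1-e^{-\alpha})$. So we can put $\beta=\alpha/j$, where $j=j(\omega)\ge2$ is the least integer for which $q:=\rho e^\beta\gamma<1$. This $\beta$ is measurable and invariant. For each of the three pairs in Theorem~\ref{thm2}, the operator
\[
(D_\xi x)(n)=(B_\xi-A)(\theta^{n-1}\omega)\,x(n-1)
\]
maps the output class to the input class with norm at most $\rho e^\beta$. By Theorem~\ref{thm1}, the perturbed equation $(L_\omega-D_\xi)x=f$ is the fixed point equation of the $q$-contraction $x\mapsto L_\omega^{-1}(f+D_\xi x)$. The iterates of $0$ are measurable when $f$ is. So the three pairs are measurably properly admissible for $B_\xi$ with gain $\gamma'=\gamma/(1-q)$, and Theorem~\ref{thm2} gives a dichotomy with exponent $\beta$ and bound $1+\gamma'K$.

Let $x_i$ be the output of $\delta v$ for $B_{\xi_i}$. Then $x_i(0)=\Pi^s_{\xi_i}(\omega)v$ and
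$(L_\omega-D_{\xi_1})(x_2-x_1)=(D_{\xi_2}-D_{\xi_1})x_2$. Using the gain twice, we obtain
\[
\|\Pi^s_{\xi_2}(\omega)-\Pi^s_{\xi_1}(\omega)\|\le(\gamma')^2e^\beta\upsilon K(\omega)|\xi_1-\xi_2|^\tau.\qedhere
\]
\end{proof}

\section*{Appendix: Two ergodic lemmas}

These facts are used only in Section~\ref{T3}. Here $\mathbb P$ is a probability measure and $\mathcal I$ is the $\sigma$-algebra of invariant sets.

\medskip
\noindent\textbf{Lemma A1} (Birkhoff's theorem). \emph{If $\varphi\colon\Omega\to\R$ is measurable and $\varphi^+$ is integrable, then $\frac1n\sum_{j=0}^{n-1}\varphi\circ\theta^j$ converges almost everywhere to $\mathbb E(\varphi\mid\mathcal I)\in[-\infty,\infty)$.}

\medskip
For integrable $\varphi$ see \cite[Theorem 4.1.2]{KH}. In general, apply that case to $\varphi$ on the invariant sets $\{\mathbb E(\varphi\mid\mathcal I)\ge-m\}$, and to $\max\{\varphi,-m\}$ on the set $\{\mathbb E(\varphi\mid\mathcal I)=-\infty\}$, and let $m\to\infty$.

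The next lemma is found in Ma\~n\'e \cite{Ma}; see also \cite[Lemma 15]{GTQ}. We include a proof of the form we need.

\medskip
\noindent\textbf{Lemma A2.} \emph{Let $h\colon\Omega\to\R$ be measurable, and suppose that $h\le h\circ\theta+g$ almost everywhere for some integrable $g$. Then $e^h$ is tempered.}

\begin{proof}
Put $\varphi=h-h\circ\theta$. By Lemma A1 for $\theta$ and $\theta^{-1}$, the averages
\[
\frac1n\sum_{j=0}^{n-1}\varphi\circ\theta^j=\frac{h-h\circ\theta^n}{n},\qquad
\frac1n\sum_{j=1}^{n}\varphi\circ\theta^{-j}=\frac{h\circ\theta^{-n}-h}{n}
\]
converge almost everywhere in $[-\infty,\infty)$. Since $h\circ\theta^{\pm n}$ has the same distribution as $h$, both converge to $0$ in probability. So both limits are $0$.
\end{proof}

\end{document}
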